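\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[mathscr]{euscript}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\UU}{\mathcal U}
\newcommand{\EE}{\mathscr E}
\newcommand{\sE}{s\mathscr E}
\newcommand{\DD}{\mathscr D}
\newcommand{\Spc}{\mathscr S}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ii}{(\infty,1)}
\newcommand{\defeq}{:\equiv}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\gl}{gl}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\Psh}{Psh}
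\DeclareMathOperator{\CocartFun}{CocartFun}
\DeclareMathOperator*{\colim}{colim}

\title[Moens' and Jibladze's Theorems]{Moens' Theorem over an arbitrary base,\\ and Jibladze's Theorem for higher toposes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Moens' Theorem describes the fibrations with stable and disjoint internal sums over a finitely complete base as the Artin gluings of left exact functors. Weinberger has proved it for synthetic $\ii$-categories, as a statement about objects, and has asked for a higher version of the companion theorem of Jibladze.

We prove Moens' Theorem over an arbitrary base. Internally to any $\infty$-topos, gluing is an equivalence of $\ii$-categories between the final functors out of $B$ and those cocartesian fibrations over $B$ which have fiberwise terminal objects and whose transport functors are right fibrations. If $B$ has a terminal object, we prove the correspondence in simplicial homotopy type theory, for morphisms as well as objects. A presheaf model shows that this remaining hypothesis cannot be removed within the type theory, even for Moens families over a base with pullbacks.

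We then prove Jibladze's Theorem for $n$-toposes, Grothendieck or elementary, for all $1\le n\le\infty$: internal sums in a fibered $n$-topos over an $n$-category with pullbacks are automatically stable and disjoint. The reindexing functors have to preserve finite limits, dependent products, and the subobject classifier, but are not assumed to preserve any higher object classifier.
\end{abstract}

\maketitle

\section{Summary and overview}

\subsection{Summary of the results}

The \emph{Artin gluing} of a functor $F:B\to C$ is the family $\gl(F)\defeq\lambda b.\,C/Fb$. Moens' Theorem, as proved in simplicial homotopy type theory (sHoTT) in \cite[Section~4.3]{Wei22}, says that for a lex Rezk type $B$, gluing is an equivalence between the type of lex functors out of $B$ and the type of Moens families over $B$. The strongest higher version known to us is \cite[Section~5]{Wei24}, which follows Streicher and Zawadowski. There $F$ only has to preserve the terminal object, but $B$ and $C$ are still lex. Both results concern objects only, and both recover $C$ as the fiber over the terminal object of $B$.

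\subsubsection*{Slice families}
We call a cocartesian family a \emph{slice family} if its fibers have terminal objects and its transport functors are right fibrations. Moens families and gluings are examples. We prove in sHoTT that if $B$ has a terminal object, then the slice families over $B$ correspond to the functors out of $B$ that preserve it. No other limits are needed in $B$ or $C$. We also compute the cocartesian functors between gluings (Theorem~\ref{thm:syn}).

\subsubsection*{Arbitrary bases}
Let $B$ be \emph{any} $\ii$-category internal to an $\infty$-topos. We prove that gluing is an equivalence of $\ii$-categories
\[
\{\text{final functors } F:B\to C\}\;\simeq\;\{\text{slice fibrations over } B\}
\]
(Theorem~\ref{thm:main}). The category $C$ is now the colimit of the fibers. If $B$ has pullbacks, the Moens fibrations correspond to the final, pullback-preserving functors into categories with pullbacks.

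\subsubsection*{A countermodel}
One would like to have this theorem inside the type theory. We show that this is impossible: sHoTT does not prove that every Moens family over a Rezk type with pullbacks is a gluing (Theorem~\ref{thm:counter}).

\subsubsection*{Fibered higher toposes}
Jibladze's Theorem removes a different hypothesis. For fibered $1$-toposes, stability and disjointness of internal sums are automatic. A higher version is asked for in \cite[Section~7.2.6]{Wei22} and \cite[Section~1.4.2]{Wei24}. The former points out that the level of the object classifiers preserved by reindexing becomes a parameter. We prove the theorem for $n$-toposes, $1\le n\le\infty$, under the weakest choice of this parameter: only the subobject classifier has to be preserved (Theorem~\ref{thm:jib}). It follows that locally small fibered $n$-toposes with internal sums over an $n$-topos $B$ correspond to geometric morphisms into $B$. Examples show that neither the preservation of the subobject classifier nor the bound on the level of the base can be dropped.

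\subsection{Structure of the paper}
Sections~\ref{sec:prelim} and~\ref{sec:slice} take place in sHoTT. Sections~\ref{sec:sem} and~\ref{sec:counter} concern its models and are independent of each other. Section~\ref{sec:jib} is about ordinary $\ii$-categories and uses Sections~\ref{sec:slice} and~\ref{sec:sem}.

\subsection{Related work}
The classical theorems are due to Moens \cite{Moe82} and Jibladze \cite{Jib89}, and we follow Streicher's account of them \cite[Section~15 and Appendix~A]{Str}. For $1$-categories over a lex base, the correspondence on morphisms is treated by Frey \cite[Section~2.2.2]{Fre}. The synthetic framework is that of Riehl--Shulman \cite{RS17} and Buchholtz--Weinberger \cite{BW23}.

Martini--Wolf \cite{MW23} identify the toposes internal to an $\infty$-topos with the geometric morphisms into it. In their work descent, which includes disjointness of sums, is part of the definition. Uemura \cite{Uem25} characterizes \'etale morphisms of $\infty$-toposes in terms of dependent products and univalent families. We use univalent families as studied by Gepner--Kock \cite{GK17}. Our proof of stability in Section~\ref{sec:jib} is the classical one, while the proof of disjointness is new to our knowledge. Lemma~\ref{lem:descent} is a consequence of Rezk's descent principle for which we claim no originality; cf.\ \cite{BS23} for right fibrations of simplicial spaces. Models of sHoTT other than simplicial objects have been constructed by Rasekh \cite{Ras25}, using filter quotients.

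\section{Preliminaries on synthetic \texorpdfstring{$\ii$}{(infinity,1)}-categories}\label{sec:prelim}

We use sHoTT as set up in \cite[Chapter~2]{Wei22}, together with propositional truncation and the circle $S^1$. The letters $B,C,D$ denote Rezk types. A Rezk type is \emph{lex} if it has a terminal object and pullbacks. We write $C/c\defeq\sum_{x:C}\hom_C(x,c)$. A \emph{right fibration} is a map of Rezk types whose family of fibers is contravariant.

For a cocartesian family $P:B\to\UU$, we write $\pi:E\to B$ for its total projection and $u_!:P\,a\to P\,b$ for the transport along $u:a\to b$. An arrow of $E$ is \emph{vertical} if $\pi$ inverts it. By Rezk-completeness, such an arrow can be taken to lie in a fiber. We will use the following facts from \cite{RS17,BW23} and \cite[Chapters~3 and~4]{Wei22}.

\begin{itemize}
\item[(F1)] Right fibrations are conservative. If $g$ and $gf$ are right fibrations, so is $f$. The projection $C/c\to C$ is a right fibration.
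\item[(F2)] Let $x$ be terminal in a Rezk type $X$. For a contravariant family $Q$ over $X$, evaluation $\prod_X Q\to Q\,x$ is an equivalence. A functor $f:X\to Y$ is a right fibration if and only if the induced map $X\to Y/fx$ is an equivalence \cite[Theorem~9.7, Proposition~9.10]{RS17}.
\item[(F3)] Cocartesian arrows compose. If $f$ and $gf$ are cocartesian, so is $g$. A vertical cocartesian arrow is invertible. Every arrow $h$ of $E$ factors uniquely as $h=mc$ with $c$ cocartesian and $m$ vertical. We call $m$ the \emph{vertical part} of $h$.
\item[(F4)] If $B$ has pullbacks and $P$ is bicartesian with lex fibers, then $E$ has pullbacks, and these are preserved by $\pi$ and by the inclusions of the fibers. Vertical arrows and cartesian arrows are stable under pullback.
\item[(F5)] For $F:B\to C$, the family $\gl(F)$ is cocartesian, with total type $C\downarrow F$. Transport along $u$ is postcomposition with $Fu$. An arrow is cocartesian if and only if it is inverted by the projection $\partial_0:C\downarrow F\to C$.
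\end{itemize}

\begin{definition}[Moens families]
Let $B$ have pullbacks, and let $P$ be bicartesian with lex fibers. Then $P$ has \emph{internal sums} if it satisfies the Beck--Chevalley condition, that is, cocartesian arrows are stable under pullback along cartesian arrows. The sums are \emph{stable} if cocartesian arrows are stable under all pullbacks. They are \emph{disjoint} if the diagonal $\delta_f:x\to x\times_yx$ of every cocartesian arrow $f:x\to y$ is cocartesian. A \emph{Moens family} is one with stable and disjoint internal sums.
\end{definition}

For lex $B$ this is the definition of \cite{Wei22}. For $x:P\,b$, let $V(x)\defeq P\,b/x$ be the type of vertical arrows into $x$. An arrow $f:x\to y$ of $E$ induces $f_!:V(x)\to V(y)$, which sends $k$ to the vertical part of $fk$. In the situation of (F4), pullback along $f$ is a right adjoint $f^*$ of $f_!$.

\section{Slice families of synthetic \texorpdfstring{$\ii$}{(infinity,1)}-categories}\label{sec:slice}

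We first isolate a property of Moens families that does not mention pullbacks. The proofs in Subsections~\ref{ssec:def} and~\ref{ssec:moens} use only universal properties, so they apply verbatim to ordinary $\ii$-categories.

\subsection{Definition and basic properties}\label{ssec:def}

\begin{definition}[Slice families]
A cocartesian family $P:B\to\UU$ is a \emph{slice family} if every fiber $P\,b$ has a terminal object $\zeta_b$ and every transport functor $u_!$ is a right fibration.
\end{definition}

This is a proposition. By (F2), the second condition says that $P\,a\to P\,b/u_!\zeta_a$ is an equivalence for every $u:a\to b$.

\begin{proposition}[Gluings are slice families]\label{prop:gl}
For every functor $F:B\to C$, the family $\gl(F)$ is a slice family.
\end{proposition}

\begin{proof}
The identity of $Fb$ is terminal in $C/Fb$. The transport functors commute with the projections to $C$, so they are right fibrations by (F1).
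\end{proof}

\subsection{Comparison with Moens families}\label{ssec:moens}

Over a lex base, the next two statements are contained in \cite[Sections~4.2 and~4.3]{Wei22}, after \cite{Str}. We give proofs that do not use a terminal object of the base.

\begin{lemma}[Extensivity]\label{lem:ext}
Let $B$ have pullbacks, let $P$ have stable internal sums, and let $f:x\to y$ be cocartesian.
\begin{enumerate}
\item The counit $f_!f^*\Rightarrow\id$ is invertible, so $f^*$ is fully faithful.
\item If $\delta_f$ is cocartesian, then $f_!$ is an equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
The counit at $k:V(y)$ is the vertical part of the pullback of $f$ along $k$. This pullback is cocartesian, which proves (1).

For (2), let $l:x'\to x$ be vertical, and write $fl=kf''$ with $f'':x'\to y'$ cocartesian and $k$ vertical. Let $f':w\to y'$ be the pullback of $f$ along $k$. The unit at $l$ is the vertical comparison arrow $\eta:x'\to w$, which satisfies $f'\eta=f''$. It factors as
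\[ x'\longrightarrow x'\times_{y'}w\longrightarrow w. \]
The first arrow is a pullback of $\delta_{f'}$, hence of $\delta_f$. The second is a pullback of $f''$. So $\eta$ is cocartesian, and therefore invertible.
\end{proof}

\begin{proposition}[Moens families among the slice families]\label{prop:moens}
Let $B$ have pullbacks.
\begin{enumerate}
\item Every Moens family over $B$ is a slice family.
\item Let $F:B\to C$ be such that every $c:C$ merely admits an arrow to some $Fb$. Then $\gl(F)$ is a Moens family if and only if $C$ has pullbacks and $F$ preserves them.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), apply Lemma~\ref{lem:ext} to the cocartesian arrow $\zeta_a\to u_!\zeta_a$.

For (2), suppose that $C$ has pullbacks and $F$ preserves them. Then $\gl(F)$ is bicartesian with lex fibers, and pullbacks in $C\downarrow F$ are computed componentwise in $B$ and $C$. Thus $\partial_0$ preserves pullbacks. By (F5), the cocartesian arrows are closed under pullbacks and diagonals.

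Conversely, let $\gl(F)$ be a Moens family. Having a pullback is a proposition, so a given cospan in $C$ may be assumed to lift to some $C/Fb$. It has a pullback there, and the projection to $C$ preserves it. Now let $u:a\to b$ and $v:b'\to b$. Pull back the cocartesian arrow $\zeta_a\to u_!\zeta_a$ along the cartesian lift of $v$ with target $u_!\zeta_a$. The image of the resulting arrow under $\partial_0$ is the comparison map $F(a\times_bb')\to Fa\times_{Fb}Fb'$. By the Beck--Chevalley condition and (F5), it is invertible.
\end{proof}

\subsection{Moens' Theorem without finite limits}

\begin{lemma}[Universal property of gluing]\label{lem:univ}
Let $P$ be a cocartesian family over $B$ with fiberwise terminal objects $\zeta:B\to E$, and let $G:B\to D$. Then $\CocartFun_B(P,\gl(G))$ is equivalent to the type of pairs consisting of
\begin{itemize}
\item a functor $q:E\to D$ that inverts the cocartesian arrows, and
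\item a natural transformation $\alpha:q\zeta\Rightarrow G$.
\end{itemize}
The cocartesian functor preserves the fiberwise terminal objects if and only if $\alpha$ is invertible.
\end{lemma}

\begin{proof}
By the principle of choice, a fiberwise map $\varphi:\prod_b(P\,b\to D/Gb)$ consists of a map $q:E\to D$ and an element of $\prod_b\prod_{e:P\,b}\hom_D(qe,Gb)$. The family $e\mapsto\hom_D(qe,Gb)$ is contravariant over $P\,b$. By (F2), the second datum is therefore equivalent to $\alpha:\prod_b\hom_D(q\zeta_b,Gb)$. By (F5), $\varphi$ is cocartesian if and only if $q$ inverts the cocartesian arrows. Finally, $\varphi_b(\zeta_b)=\langle q\zeta_b,\alpha_b\rangle$ is terminal in $D/Gb$ if and only if $\alpha_b$ is invertible.
\end{proof}

\begin{theorem}[Synthetic Moens' Theorem for slice families]\label{thm:syn}
Let $B$ be a small Rezk type with a terminal object $z$.
\begin{enumerate}
\item Gluing is an equivalence from the type of functors $F:B\to C$ into small Rezk types with $Fz$ terminal to the type of small slice families over $B$.
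\item For such an $F$ and any $G:B\to D$, there is an equivalence
\[ \CocartFun_B(\gl(F),\gl(G))\;\simeq\;\sum_{H:C\to D}(HF\Rightarrow G). \]
The functors preserving fiberwise terminal objects correspond to the invertible transformations.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) As in \cite{Wei22}, send a slice family $P$ to $\omega:B\to P\,z$, defined by $\omega(b)\defeq(!_b)_!\zeta_b$. Then $\omega(z)=\zeta_z$ is terminal. Applying (F2) to $(!_b)_!$ gives $P\,b\simeq P\,z/\omega(b)$ for every $b$. Hence $P=\gl(\omega)$ by univalence. Conversely, for $P\equiv\gl(F)$ we have $\omega(b)=\langle Fb,F(!_b)\rangle$. The projection $C/Fz\to C$ is an equivalence, and it carries $\omega$ to $F$. All remaining components of the two types are propositions.

(2) The projection $\partial_0:C\downarrow F\to C$ has the section $s(c)\defeq\langle z,c,!_c\rangle$. For $e:C/Fb$, the cocartesian lift of $!_b$ is an arrow $e\to s\partial_0e$. So every $q$ that inverts the cocartesian arrows satisfies $q=qs\partial_0$. It follows that $H\mapsto H\partial_0$ is an equivalence from $C\to D$ to the type of such $q$. Since $\partial_0\zeta=F$, the claim follows from Lemma~\ref{lem:univ}.
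\end{proof}

For lex $B$, Proposition~\ref{prop:moens} restricts this equivalence to Moens' Theorem as stated in \cite{Wei22}.

\section{Moens' Theorem over an arbitrary base}\label{sec:sem}

We now turn to the intended models. Let $\EE$ be an $\infty$-topos. The closed Rezk types of the model $\sE$ of simplicial objects are the complete Segal objects of $\EE$ \cite[Appendix~A]{RS17}. They form an $\ii$-category $\Cat(\EE)$, which we identify with that of sheaves of $\ii$-categories $A\mapsto B(A)$ on $\EE$ \cite{Mar21}. For the $\infty$-topos $\Spc$ of spaces, these are the ordinary $\ii$-categories.

\subsection{Statement}

A map $X\to Y$ of simplicial objects is a \emph{right fibration} if the maps $X_n\to Y_n\times_{Y_0}X_0$ induced by the last vertex are equivalences. In $\Cat(\EE)$ this can be checked on sections. A functor is \emph{final} if it is left orthogonal to all right fibrations in $\Cat(\EE)$.

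\begin{definition}[Slice fibrations]
A functor $\pi:E\to B$ in $\Cat(\EE)$ is a \emph{slice fibration} if the following hold.
\begin{enumerate}
\item Every $E(A)\to B(A)$ is a cocartesian fibration whose fibers have terminal objects and whose transport functors are right fibrations.
\item The restriction functors preserve cocartesian arrows and fiberwise terminal objects.
\end{enumerate}
A morphism of slice fibrations over $B$ is a functor over $B$ that preserves cocartesian arrows and fiberwise terminal objects.
\end{definition}

A closed slice family gives a slice fibration, by instantiating its defining conditions in the contexts given by objects $A$ of $\EE$. In any slice fibration, the fiberwise terminal objects assemble into a right adjoint section $\zeta:B\to E$ of $\pi$, with vertical unit $\id\Rightarrow\zeta\pi$.

\begin{theorem}[Moens' Theorem over an arbitrary base]\label{thm:main}
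Let $B$ be any object of $\Cat(\EE)$.
\begin{enumerate}
\item Gluing is an equivalence from the full subcategory of $\Cat(\EE)_{B/}$ on the final functors to the $\ii$-category of slice fibrations over $B$.
\item For $F:B\to C$ final and any $G:B\to D$, there is an equivalence of internal categories $\CocartFun_B(\gl(F),\gl(G))\simeq\sum_{H:C\to D}(HF\Rightarrow G)$.
\item If $B$ has pullbacks, the Moens families over $B$ correspond under \textup{(1)} to the final functors $F:B\to C$ such that $C$ has pullbacks and $F$ preserves them.
\end{enumerate}
\end{theorem}

\subsection{Colimits along right fibrations}

\begin{lemma}[Descent]\label{lem:descent}
Let $k\mapsto X^k$ be a small diagram of $\ii$-categories whose transition functors are right fibrations, and let $C$ be its colimit.
\begin{enumerate}
\item The colimit is computed levelwise on complete Segal spaces, and each $X^k\to C$ is a right fibration.
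\item A cocone of right fibrations $X^k\to D$ induces a right fibration $C\to D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define $C$ by $C_n\defeq\colim_kX^k_n$. For fixed $n$, the last vertex maps $X^k_n\to X^k_0$ form a natural transformation with cartesian naturality squares. Descent for spaces \cite[Theorem~6.1.3.9]{HTT} gives
\[ X^k_n\simeq C_n\times_{C_0}X^k_0. \]
So $X^k\to C$ is a right fibration of simplicial spaces. The maps $X^k_0\to C_0$ are jointly surjective on components. Hence a map over $C_0$ is an equivalence as soon as its pullbacks to all $X^k_0$ are.

For $n\ge2$, regard the Segal map $C_n\to C_{n-1}\times_{C_0}C_1$ as a map over $C_0$ via the last vertex. Its pullback to $X^k_0$ is
\[ X^k_n\longrightarrow C_{n-1}\times_{C_0}X^k_1\simeq X^k_{n-1}\times_{X^k_0}X^k_1, \]
which is an equivalence. So $C$ is a Segal space. Right fibrations of Segal spaces are conservative. Therefore the target map from the space of invertible arrows of $C$ to $C_0$ pulls back to the corresponding map for $X^k$, which is an equivalence. So $C$ is complete, and hence it is the colimit among $\ii$-categories.

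For (2), universality of colimits gives $C_n\simeq\colim_k(D_n\times_{D_0}X^k_0)\simeq D_n\times_{D_0}C_0$.
\end{proof}

\subsection{Localizing a slice fibration}

A \emph{localization} of a slice fibration is a functor $q:E\to C$ such that, for every $D$ in $\Cat(\EE)$, precomposition identifies $\Map(C,D)$ with the subspace of $\Map(E,D)$ of functors inverting the cocartesian arrows. Put $F\defeq q\zeta$. The unit of $\pi\dashv\zeta$ gives a transformation $q\Rightarrow F\pi$, that is, a functor $\theta:E\to C\downarrow F$ over $B$.

\begin{proposition}\label{prop:loc}
Every slice fibration has a localization $q:E\to C$, with the following properties.
\begin{enumerate}
\item The functor $\theta$ is an equivalence.
\item The functor $F$ is final.
\item The map $q$ is an effective epimorphism in $\sE$.
\item If $E=D\downarrow G$ for some $G:B\to D$, then the functor $H:C\to D$ induced by $\partial_0$ is a right fibration.
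\end{enumerate}
\end{proposition}

\begin{proof}
First let $\EE=\Spc$. The localization of $E$ at the cocartesian arrows is the colimit of $b\mapsto P\,b$, and the coprojections are the restrictions of $q$ to the fibers \cite[Corollary~3.3.4.3]{HTT}. By Lemma~\ref{lem:descent}, each $P\,b\to C$ is a right fibration. Since $\zeta_b$ is terminal, the map $\theta_b:P\,b\to C/Fb$ is an equivalence. Moreover, $\theta$ preserves cocartesian arrows because $q$ inverts them. A cocartesian functor that is a fiberwise equivalence is an equivalence, which proves (1). Right adjoints are final, and so are localizations \cite[Proposition~7.1.10]{Cis19}. This proves (2). Claims (3) and (4) follow from Lemma~\ref{lem:descent}(1) and (2), respectively.

In general, present $\EE$ by a left exact reflector $L:\Psh(\mathscr A)\to\EE$. Applied levelwise, $L$ reflects presheaves of $\ii$-categories on $\mathscr A$ onto $\Cat(\EE)$. It preserves right fibrations and levelwise effective epimorphisms. It also preserves comma objects, because $(X^{\Delta^1})_n$ is a finite limit of the objects $X_m$.

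For $A$ in $\mathscr A$, let $C'(A)$ be the localization of $E(A)$ at its cocartesian arrows. Restriction preserves these arrows, so we obtain a presheaf $C'$ and a map $q':E\to C'$. Put $C\defeq LC'$ and $q\defeq Lq'$. Then $q$ is a localization by construction.

By the first case, $\theta':E\to C'\downarrow q'\zeta$ is an equivalence on all sections, and $q'$ is levelwise surjective. In the situation of (4), the map $C'\to D$ is a right fibration on all sections. Applying $L$ gives (1), (3), and (4). Finally, $q'\zeta$ is final on all sections. It is therefore left orthogonal, in presheaves, to every map that is a right fibration on all sections. By adjunction, $F=L(q'\zeta)$ is left orthogonal to all right fibrations in $\Cat(\EE)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Gluings are slice fibrations by Proposition~\ref{prop:gl}. Every slice fibration is the gluing of a final functor by Proposition~\ref{prop:loc}(1) and (2).

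Let $F:B\to C$ be final, and let $q:C\downarrow F\to\overline C$ be the localization of its gluing. Write $\partial_0=Hq$, so that $F=H\circ q\zeta$. Since $F$ and $q\zeta$ are final, so is $H$, by cancelation for left orthogonality classes. By Proposition~\ref{prop:loc}(4), $H$ is also a right fibration. Hence it is an equivalence. We have shown:
\begin{equation}\label{eq:loc}
\text{if $F$ is final, then $\partial_0:C\downarrow F\to C$ is a localization of $\gl(F)$.}
\end{equation}

For every simplicial object $K$, the exponential $D^K$ lies in $\Cat(\EE)$, and invertibility of its arrows is detected pointwise. Applying \eqref{eq:loc} to all these targets shows that precomposition with $\partial_0$ identifies $D^C$ with the subtype of $D^{C\downarrow F}$ of functors inverting the cocartesian arrows. Now Lemma~\ref{lem:univ}, interpreted in $\sE$, gives (2).

On global elements, the morphisms of slice fibrations $\gl(F)\to\gl(G)$ thus correspond to the pairs of a functor $H$ and an identification $HF\simeq G$. Such a pair is sent to the morphism it induces by gluing. So gluing is fully faithful on final functors, which completes (1).

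By \eqref{eq:loc} and Proposition~\ref{prop:loc}(3), a final functor satisfies the hypothesis of Proposition~\ref{prop:moens}(2) in $\sE$. So (3) follows from Proposition~\ref{prop:moens}.
\end{proof}

\begin{example}
The constant family with fiber $\mathbf 1$ corresponds to the functor from $B$ to its groupoid completion. So $C$ can be an arbitrary homotopy type even if $B$ and all fibers are posets.
\end{example}

\section{A countermodel}\label{sec:counter}

The colimit of the previous section has no counterpart in the type theory.

\begin{theorem}[Unprovability without a terminal object]\label{thm:counter}
Simplicial homotopy type theory does not prove the following statement: for every Rezk type $B$ with pullbacks and every Moens family $P$ over $B$, there merely exist a Rezk type $C$ and a functor $F:B\to C$ with $P=\gl(F)$.
\end{theorem}

We first derive a consequence of being a gluing, and then violate it in a model.

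\subsection{An obstruction}

\begin{lemma}[sHoTT]\label{lem:circle}
Let $C$ be a Rezk type, $\gamma:S^1\to C$, and $\tau:\Delta^1\to S^1$. Then $\gamma\tau$ is constant.
\end{lemma}

\begin{proof}
Using the group structure of $S^1$, define two maps from $\Delta^2=\{\langle t,s\rangle\mid s\le t\}$ to $S^1$ by
\[ \tau(t)\,\tau(s)^{-1}\,\tau(0)\qquad\text{and}\qquad\tau(s)\,\tau(t)^{-1}\,\tau(1). \]
Both are homotopic to constant maps on the composite edge $s\equiv t$. The first is homotopic to $\tau$ on the edge $s\equiv0$, and the second is homotopic to $\tau$ on the edge $t\equiv1$. Their images under $\gamma$ show that the arrow $\gamma\tau$ has a retraction and a section. So it is an isomorphism, and it is constant by Rezk-completeness.
\end{proof}

For an equivalence $\sigma:X\simeq X$, let $X_\sigma:S^1\to\UU$ be the family with fiber $X$ and monodromy $\sigma$.

\begin{proposition}[sHoTT]\label{prop:obs}
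Let $P$ be the gluing of a functor $F:B\to C$. Let $u:b\to b$ be an arrow such that $\sigma\defeq u_!$ is an equivalence of $X\defeq P\,b$. Then $X_\sigma\circ\tau$ is a constant family for every $\tau:\Delta^1\to S^1$.
\end{proposition}

\begin{proof}
The equivalence $u_!$ preserves the terminal object. So $Fu$ is terminal in $C/Fb$, which means that it is invertible. It therefore comes from a loop at $Fb$, that is, from a map $\gamma:S^1\to C$. The monodromy of the family $C/\gamma(-)$ is postcomposition with $Fu$. Hence $X_\sigma=C/\gamma(-)$, and Lemma~\ref{lem:circle} applies.
\end{proof}

\subsection{The model}

Let $H_n$ be the group of functions $h:[n]\to\ZZ$ with $\sum_ih(i)=0$. For $\alpha:[m]\to[n]$ in the simplex category $\Delta$, let $\alpha_*:H_m\to H_n$ be summation over the fibers of $\alpha$. Then $H_0=0$ and $H_1\cong\ZZ$, and $\alpha_*$ is surjective whenever $\alpha$ is.

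Define a category $\DD$ with the same objects as $\Delta$ by
\[ \DD([m],[n])\defeq\Delta([m],[n])\times H_n,\qquad(\beta,k)\circ(\alpha,h)\defeq(\beta\alpha,\,k+\beta_*h). \]
The object $[0]$ is terminal. Let $\rho:\DD\to\Delta$ be the projection, and let $y$ denote the Yoneda embedding.

The $\infty$-topos $\Psh(\DD)$ is presented by the injective model structure on simplicial presheaves. It models homotopy type theory with univalent universes and the higher inductive types we use \cite{Shu19}. We interpret the shapes by the functor $\rho^*$ from simplicial sets to set-valued presheaves on $\DD$. This functor preserves finite limits and colimits, its values are fibrant, and products with them preserve acyclic cofibrations. So we have a model category with shapes in the sense of \cite[Definition~A.13]{RS17}. Such a structure models sHoTT \cite[Theorems~A.16--A.18]{RS17}, with the same strictification as for the standard models; cf.\ \cite[Chapter~6]{Wei22} and \cite{Kra26}.

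\begin{lemma}\label{lem:exp}
For simplicial sets $X$ and $K$, the map $\rho^*(X^K)\to(\rho^*X)^{\rho^*K}$ is invertible.
\end{lemma}

\begin{proof}
All objects involved are $0$-truncated, so we may compute in set-valued presheaves. Both sides turn colimits in $K$ into limits, so let $K=\Delta^k$.

A map $y[n]\times\rho^*\Delta^k\to\rho^*X$ is a family of simplices $\varphi(\alpha,h,\kappa)\in X_m$, indexed by $\alpha:[m]\to[n]$, $h\in H_n$, and $\kappa:[m]\to[k]$, such that
\[ \varphi(\alpha\beta,\,h+\alpha_*h',\,\kappa\beta)=\beta^*\varphi(\alpha,h,\kappa) \]
for all $\beta:[m']\to[m]$ and $h'\in H_m$. We have to show that $\varphi$ does not depend on $h$. If $\alpha$ is surjective, this follows by taking $\beta=\id$, since $\alpha_*$ is surjective. In general, every chain in $[n]\times[k]$ is contained in a maximal one. So $(\alpha,\kappa)=(\alpha'\beta,\kappa'\beta)$ with $\alpha'$ surjective, and $\varphi(\alpha,h,\kappa)=\beta^*\varphi(\alpha',h,\kappa')$ does not depend on $h$ either.
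\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
\emph{The family.} Let $B_0$ be the monoid $\mathbb N$, as a category with one object $b$ and generating arrow $u$. It has pullbacks: that of $i$ and $j$ has the legs $\max(i,j)-i$ and $\max(i,j)-j$. Let $u$ act on the poset $[1]\times[1]$ by the swap $\sigma$ of the two coordinates, and let $E_0\to B_0$ be the Grothendieck construction. This is a bifibration with lex fibers in which the cartesian and the cocartesian arrows coincide. Neither $E_0$ nor $B_0$ has nonidentity isomorphisms, so their nerves satisfy the Segal and Rezk conditions.

Let $\pi:E\to B$ be the image of this map of nerves under $\rho^*$, and let $P$ be its family of fibers. By Lemma~\ref{lem:exp}, $\rho^*$ preserves finite limits and cotensors with shapes. Hence $E$ and $B$ are Rezk types. For the same reason, $\rho^*$ preserves units, counits, and triangle identities, and hence adjunctions \cite[Theorem~11.23]{RS17}. We apply this to the following adjunctions.
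\begin{itemize}
\item The right adjoint of the diagonal $B\to B^{\Lambda^2_2}$ gives pullbacks in $B$.
\item The fibered right adjoints of $\pi$ and of the diagonal from $E$ to its sliced cotensor with $\Lambda^2_2$ give finite limits in the fibers.
\item The adjoints in the two Chevalley criteria \cite[Sections~3.2 and~3.4]{Wei22} make $P$ bicartesian.
\end{itemize}
The last two adjoints have the same image in $E^{\Delta^1}$, since this holds before applying $\rho^*$. So the cocartesian arrows of $P$ are the cartesian ones. These are closed under pullbacks and diagonals, so $P$ is a Moens family. Its fiber over $b$ is $X\defeq\rho^*(\Delta^1\times\Delta^1)$, and $u_!=\sigma$.

\emph{The twisted arrow.} The group $H_1\cong\ZZ$ acts on $y[1]$ by postcomposition, and this makes $y[1]\to\rho^*\Delta^1$ a $\ZZ$-torsor. In $\Psh(\DD)$ the circle is the constant presheaf $B\ZZ$, so the torsor is classified by a map $\tau:\rho^*\Delta^1\to S^1$. The total type of $X_\sigma\circ\tau$ is the associated bundle
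\[ (y[1]\times X)/\ZZ\longrightarrow\rho^*\Delta^1, \]
where the generator of $\ZZ$ acts on $X$ by $\sigma$.

Evaluate this bundle at $[1]$. The automorphism $g\defeq(\id,1)$ of $[1]$ in $\DD$ acts trivially on $X([1])$ and on $(\rho^*\Delta^1)([1])$. The fiber over the nondegenerate edge is $(\ZZ\times X([1]))/\ZZ\cong X([1])$. On it, $g$ acts by $[h,x]\mapsto[h+1,x]=[h,\sigma x]$, which is not the identity. If the family were constant, it would be the product of $\rho^*\Delta^1$ with its fiber over $0$, which is $X$. Then $g$ would act trivially. So $X_\sigma\circ\tau$ is not constant.

\emph{Conclusion.} Since $[0]$ is terminal, a closed type that is merely inhabited in this model has a global element. If the statement of the theorem were provable, we would obtain global $C$ and $F$ with $P=\gl(F)$. This contradicts Proposition~\ref{prop:obs}.
\end{proof}

\section{Fibered higher toposes}\label{sec:jib}

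In this section we work with ordinary $\ii$-categories, in a universe large enough to contain them. The topos axioms cannot be stated naively in sHoTT: a term assigning an exponential to every pair of objects would be covariant in both of them.

\subsection{Definitions and statement}

Let $1\le n\le\infty$. An \emph{$n$-category} is an $\ii$-category with $(n-1)$-truncated mapping spaces. For $n=\infty$, all truncation conditions involving $n$ are vacuous. A morphism $\varpi:\widetilde U\to U$ in a lex category $C$ is \emph{univalent} if, for every object $x$, the map
\[ \hom_C(x,U)\to(C/x)^{\simeq},\qquad\chi\mapsto\chi^*\varpi, \]
is a monomorphism of spaces \cite{GK17}.

\begin{definition}[Fibered $n$-toposes]
An \emph{$n$-topos} is a lex, locally cartesian closed $n$-category with a subobject classifier, in which every $(n-2)$-truncated morphism is a pullback of a univalent one. A functor between $n$-toposes is \emph{logical} if it preserves finite limits, the exponentials of all slices, and the subobject classifier. A \emph{fibered $n$-topos} is a cartesian fibration whose fibers are $n$-toposes and whose reindexing functors are logical.
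\end{definition}

No colimits are required. For $n=1$ these are the usual elementary notions. The definition includes the Grothendieck $n$-toposes \cite[Sections~6.1.6 and~6.4.1]{HTT} and the elementary $\infty$-toposes of Shulman and Rasekh \cite{Ras18}. Slices of $n$-toposes are $n$-toposes, and the pullback functors between them are logical.

\begin{theorem}[Jibladze's Theorem for higher toposes]\label{thm:jib}
Let $1\le n\le\infty$, and let $B$ be an $n$-category with pullbacks. Every fibered $n$-topos $\pi:E\to B$ with internal sums is a Moens fibration.
\end{theorem}

We fix such a fibration and denote its fibers by $P\,b$.

\subsection{Stability}

\begin{lemma}\label{lem:logical}
Let $f:x\to y$ be cocartesian over $u:a\to b$.
\begin{enumerate}
\item Every pullback of $f$ is cocartesian.
\item Every subobject of $x$ in $P\,a$ is the pullback along $f$ of a subobject of $y$ in $P\,b$.
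\item If $\varpi$ is univalent in $P\,b$, then $u^*\varpi$ is univalent in $P\,a$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Every arrow factors as a vertical arrow followed by a cartesian one. By the Beck--Chevalley condition, it suffices to pull back along a vertical arrow $y'\to y$. Let $L\dashv R$ be the adjunction between $P\,a/u^*y$ and $P\,b/y$ induced by $u_!\dashv u^*$. Write $[-,-]$ for the exponentials in these slices, which $R$ preserves. Then
\[ \hom(L(x\times Ry'),w)\simeq\hom(x,[Ry',Rw])\simeq\hom(x,R[y',w])\simeq\hom(Lx\times y',w) \]
for all $w$. So the Frobenius map $L(x\times Ry')\to Lx\times y'$ is invertible. As $f$ is cocartesian, $Lx$ is terminal. Hence the arrow $x\times Ry'\to y'$, which is the pullback of $f$, is cocartesian.

(2) Let $\top$ be the universal subobject in $P\,b$, with codomain $\Omega$. A subobject of $x$ is a pullback of $u^*\top$ along some $x\to u^*\Omega$, hence of $\top$ along an arrow $x\to\Omega$ over $u$. This arrow factors through $f$ by a vertical arrow.

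(3) Let $w$ be in $P\,a$, with cocartesian lift $e:w\to u_!w$. The map $\chi\mapsto\chi^*u^*\varpi$ is the composite
\[ \hom_{P\,a}(w,u^*U)\simeq\hom_{P\,b}(u_!w,U)\longrightarrow V(u_!w)^\simeq\xrightarrow{\;e^*\;}V(w)^\simeq. \]
The first arrow is a monomorphism by univalence. The second is one by (1) and Lemma~\ref{lem:ext}(1).
\end{proof}

\subsection{Disjointness}

The idea is that being classified by a given univalent morphism is a proposition. So it defines a subobject, and subobjects descend by Lemma~\ref{lem:logical}(2).

\begin{lemma}\label{lem:class}
Let $\varpi:\widetilde U\to U$ be univalent in a lex, locally cartesian closed category $C$, and let $m:d\to z$ be a morphism. There is a monomorphism $t:T\to z$ such that $k:w\to z$ factors through $t$ if and only if $k^*m$ is a pullback of $\varpi$.
\end{lemma}

\begin{proof}
In $C/(z\times U)$, let $T$ be the object of equivalences between $m\times U$ and $z\times\varpi$; cf.\ \cite{GK17}. It is the object of maps equipped with a left and a right inverse, so it is a finite limit of exponentials. Let $t$ be the projection to $z$. A lift of $k$ along $t$ consists of a map $\chi:w\to U$ and an equivalence $k^*m\simeq\chi^*\varpi$ over $w$. So the space of lifts is the fiber of $\hom(w,U)\to(C/w)^\simeq$ over $k^*m$. By univalence it is empty or contractible.
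\end{proof}

\begin{proposition}\label{prop:key}
Let $f:x\to y$ be cocartesian, and let $m$ be the vertical part of $\delta_f$. If $\delta_f^*m$ is a pullback of a univalent morphism of the fiber containing $x$, then $\delta_f$ is cocartesian.
\end{proposition}

\begin{proof}
Put $z\defeq x\times_yx$, and let $p:z\to x$ be the first projection. It is cocartesian by Lemma~\ref{lem:logical}(1). Say that $p$ lies over $u:a\to b$. Write $\delta_f=mc$, and consider
\[ x\xrightarrow{\;c\;}d\xrightarrow{\;m\;}z\xrightarrow{\;p\;}x,\qquad r\defeq pm. \]
Since $rc=\id$ and $c$ is cocartesian, $r$ is cocartesian by (F3).

\emph{Step 1: $m^*m$ is classified.} The functor $c^*$ is fully faithful by Lemma~\ref{lem:ext}(1), and $c^*r^*\simeq\id$. For $k$ in $V(d)$ we have $c^*(r^*c^*k)\simeq c^*k$, and therefore $r^*c^*k\simeq k$. In particular,
\[ m^*m\simeq r^*c^*m^*m\simeq r^*\delta_f^*m. \]
By hypothesis, $\delta_f^*m\simeq\chi^*\varpi$ for a univalent $\varpi:\widetilde U\to U$ and an arrow $\chi:x\to U$ in $P\,b$. Thus $m^*m\simeq(\chi r)^*\varpi$. As $\chi r$ lies over $u$, this exhibits $m^*m$ as a pullback of $u^*\varpi$ in $P\,a$.

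\emph{Step 2: $m$ is classified.} By Lemma~\ref{lem:logical}(3), $u^*\varpi$ is univalent. Let $t:T\to z$ be the monomorphism of $P\,a$ that Lemma~\ref{lem:class} associates with $u^*\varpi$ and $m$. By Step~1, $m$ factors through $t$. By Lemma~\ref{lem:logical}(2), $t\simeq p^*t_0$ for a monomorphism $t_0:T_0\to x$ in $P\,b$. Then $\id_x=pmc$ factors through $t_0$, necessarily by a vertical arrow. So $t_0$ is invertible, and hence so is $t$. Thus $m$ itself is a pullback of $u^*\varpi$ in $P\,a$.

\emph{Step 3: $m$ is invertible.} By Step~2, $m\simeq\psi^*\varpi$ for an arrow $\psi:z\to U$ over $u$. Since $p$ is cocartesian, $\psi=\chi'p$ with $\chi'$ vertical. So $m\simeq p^*g$ for $g\defeq\chi'^*\varpi$. By Lemma~\ref{lem:ext}(1), $g\simeq p_!p^*g\simeq p_!m$. This is the vertical part of the cocartesian arrow $r$. Hence $g$ is invertible, and so is $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:jib}]
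The sums are stable by Lemma~\ref{lem:logical}(1). If $n=\infty$, the hypothesis of Proposition~\ref{prop:key} always holds, so they are disjoint.

Let $n$ be finite. Then $E$ is an $n$-category, so all diagonals in $E$ are $(n-2)$-truncated. All arrows of $B$ are $(n-1)$-truncated. It therefore suffices to prove the following statement, by induction on $j\ge-2$.
\begin{quote}
$(S_j)$\quad Every cocartesian arrow over a $j$-truncated arrow has a cocartesian diagonal.
\end{quote}
The case $j=-2$ is trivial. Assume $(S_j)$.

We claim that if $h:x\to z$ is $k$-truncated and $\pi h$ is $j$-truncated, then the vertical part of $h$ is $k$-truncated. We use induction on $k$, the case $k=-2$ being clear. Write $h=mc$ with $c:x\to d$ cocartesian and $m$ vertical. The arrow
\[ e\defeq c\times_zc:x\times_zx\to d\times_zd \]
is a composite of two pullbacks of $c$. So it is cocartesian over a $j$-truncated arrow, and $e_!$ is an equivalence by $(S_j)$ and Lemma~\ref{lem:ext}(2). The diagonal $\delta_h$ is $(k-1)$-truncated and lies over a $j$-truncated arrow. By induction, its vertical part $m'$ is $(k-1)$-truncated. From $e\delta_h=\delta_mc$ and uniqueness of factorizations we get $\delta_m\simeq e_!m'$. Equivalences preserve truncated objects, so $\delta_m$ is $(k-1)$-truncated. This proves the claim.

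Now let $f$ be cocartesian over a $(j+1)$-truncated arrow. Then $\delta_f$ is $(n-2)$-truncated and lies over a $j$-truncated arrow. By the claim, its vertical part $m$ is $(n-2)$-truncated, and so is $\delta_f^*m$. This morphism is therefore a pullback of a univalent one, and Proposition~\ref{prop:key} gives $(S_{j+1})$.
\end{proof}

\subsection{Classification}

Recall that a cartesian fibration is \emph{locally small} if, for all $x,y$ in a fiber $P\,b$, the presheaf $u\mapsto\hom(u^*x,u^*y)$ on $B/b$ is representable.

\begin{corollary}[Fibered toposes as gluings]\label{cor:class}
Let $B$ be an $n$-category with pullbacks.
\begin{enumerate}
\item The fibered $n$-toposes with internal sums over $B$ correspond, by gluing, to the final, pullback-preserving functors $F:B\to C$, where $C$ has pullbacks and all slices of $C$ are $n$-toposes.
\item If $B$ is lex, they correspond to the lex functors from $B$ to $n$-toposes.
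\item In the latter case, $\gl(F)$ is locally small if and only if $F$ has a right adjoint. So for an $n$-topos $B$, the locally small ones correspond to the geometric morphisms into $B$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) By Theorem~\ref{thm:jib}, Proposition~\ref{prop:moens}, and Theorem~\ref{thm:main}, such a fibration is $\gl(F)$ for a unique final $F$, which preserves pullbacks. Every object of $C$ maps to some $Fb$, so every slice of $C$ is a slice of a fiber. Conversely, for $F$ as stated, $\gl(F)$ has internal sums by Proposition~\ref{prop:moens}. Its reindexing functors are pullback functors between slices, so they are logical.

(2) If $B$ has a terminal object, then $F$ is final if and only if it preserves it, and in that case $C\simeq C/F1$.

(3) For $u:a\to b$ we have $\hom(u^*x,u^*y)\simeq\hom_{C/Fb}(Fa,[x,y])$. If this is representable for $b=1$, $x=1$, and all $y$, then $F$ has a right adjoint. Conversely, if $F\dashv R$, it is represented by $b\times_{RFb}R[x,y]$.
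\end{proof}

In particular, each reindexing functor $u^*$ has the form $P\,b\to P\,b/w$. So the preservation of the higher classifiers comes for free: every $(n-2)$-truncated morphism of $P\,a$ is a pullback of $u^*\varpi$ for a univalent $\varpi$ in $P\,b$.

\subsection{Sharpness}

By Proposition~\ref{prop:moens}(1) and (F1), the transport functors of a Moens fibration are conservative. This fails in both of the following examples.

\begin{example}[The level of the base]
Let $n$ be finite, and let $B=\Spc_{\le n}$ be the $(n+1)$-category of $n$-truncated spaces. Put $P\,I\defeq\Fun(I,\Spc_{\le n-1})$. This is a fibered $n$-topos. It has internal sums, since left Kan extensions along maps of spaces are colimits over the fibers.

Let $I=K(\ZZ/2,n)$, and let $x$ in $P\,I$ be the family of fibers of the base point $1\to I$. For $u:I\to1$, both $u_!x$ and $u_!1=\tau_{\le n-1}I$ are contractible, but $x$ is not terminal. So Theorem~\ref{thm:jib} fails over $(n+1)$-categories. The example also shows that for $n=\infty$ the existence of univalent morphisms in the fibers cannot be omitted.
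\end{example}

\begin{example}[The subobject classifier]
Let $B$ be the category of finite sets, and let $P\,I$ be the $\infty$-topos of presheaves on the poset of subsets of $I$. For $u:I\to J$, let $u^*$ be restriction along direct image. It preserves limits and colimits, and it has a left adjoint $u_!$. On representables, $u^*y(T)=y(u^{-1}T)$ and $u_!y(S)=y(uS)$. The Beck--Chevalley condition holds on representables, and hence in general.

The Frobenius map $u_!(A\times_{u^*X}u^*Y)\to u_!A\times_XY$ is invertible. Indeed, both sides preserve colimits in $A$, so we may take $A=y(S)$ and then replace $X$ by $y(uS)$. Both sides preserve colimits in $Y$, so we may take $Y=y(T)$ with $T\subseteq uS$. The claim then reads $u(S\cap u^{-1}T)=T$. By the computation in Lemma~\ref{lem:logical}(1), read backwards, $u^*$ preserves the exponentials of all slices.

So all hypotheses of Theorem~\ref{thm:jib} hold for $n=\infty$, except for the preservation of the subobject classifier. But for $u:\{0,1\}\to\{*\}$, the functor $u_!$ inverts $y(\{0\})\to y(\{0,1\})$.
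\end{example}

\section{Conclusion and outlook}

For internal $\ii$-categories, Moens' Theorem needs no hypothesis on the base. In sHoTT it needs no limits in the base beyond a terminal object, and this last assumption cannot simply be omitted. For fibered higher toposes, stability and disjointness of internal sums are automatic.

Theorem~\ref{thm:main} concerns closed types, and we make no claim about families of Rezk types in arbitrary contexts. Theorem~\ref{thm:jib} is proved for ordinary $\ii$-categories. The modal extension of simplicial type theory in \cite{GWB26}, which has a category of categories and can quantify over objects without imposing functoriality, seems the natural setting in which to look for synthetic versions of both.

\end{document}
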